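\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Higher-Order Resonances of Modulated Amplitude Waves in
Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the rational spatial resonances of the Gross-Pitaevskii
equation open in a periodic lattice of depth $\epsilon$. For every nonconstant
lattice, the $2n\!:\!k$ resonance opens at order at most $k$ in $\epsilon$,
apart from a discrete set of chemical potentials that is finite for repulsive
condensates. For a sinusoidal lattice the order is then exactly $k$, and the
band has width of order $|\epsilon|^{k/2}$. Exceptions do occur: the leading
coefficient of the $4\!:\!k$ band changes sign for every odd $k\geq3$. We also
prove, with no smallness assumption, that at any chemical potential each
resonant torus exists for only finitely many depths.
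\end{abstract}

\maketitle

A dilute gas of bosons that is cooled far enough forms a Bose-Einstein
condensate (BEC). In a cigar-shaped trap, its mean-field dynamics are governed
by the quasi-one-dimensional Gross-Pitaevskii (GP) equation~\cite{dalfovo}.
With $\hbar=1$ and atomic mass $1/2$, this reads
\begin{equation}
 i\psi_t=-\psi_{xx}+g|\psi|^2\psi+\epsilon V(x)\psi\,. \label{gp}
\end{equation}
The condensate is repulsive for $g>0$ and attractive for $g<0$. Throughout,
the lattice $V$ is a nonconstant $C^1$ function with period $T=2\pi/\kappa$
and zero mean.

We consider standing waves $\psi=R(x)e^{-i\omega t}$ with real $R$ and chemical
potential $\omega$. The spatially periodic ones are the {\it modulated amplitude
waves} (MAWs) of zero angular momentum. Fix coprime positive integers $n$ and
$k$, and put $L=nT$ and $\ell=L/k$. By a {\it wave} we mean a nonzero solution
with $R(x+L)=(-1)^kR(x)$ and exactly $k$ nodes in $[0,L)$. When $\epsilon=0$,
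such waves fill a resonant torus. The ratio of $\kappa$ to their wave number is
$2n\!:\!k$.

Porter and Cvitanovi\'c~\cite{pc,pc2}, building on work of Zounes and
Rand~\cite{zr}, obtained the saddles, centers, and widths of the $2n\!:\!1$ bands
of a sinusoidal lattice at first order in $\epsilon$. The bands with $k\geq2$
are invisible at that order. Later work on MAWs used second-order
expansions~\cite{pk}, KAM theory~\cite{kam}, and averaging~\cite{lq}, and
particular low-order ultrasubharmonics of forced oscillators were treated in
Ref.~\cite{yag}. Melnikov theory is available to all orders~\cite{gbd,cg}, but
it does not say which order is the first not to vanish. Counting harmonics
gives a lower bound for that order, as it does for Hill's equation~\cite{lk}.
The difficulty is to exclude cancellations for all resonances. The
corresponding question was raised for a quartic oscillator in
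Ref.~\cite{quartic} and for billiards in Ref.~\cite{krr}.

In this paper, we exclude such cancellations for the GP equation. We prove an
upper bound on the order that holds for every lattice and every resonance, and
that meets the lower bound for a sinusoid. The proof follows the Taylor
coefficients in $\epsilon$ to large $\omega$, where the wave is a train of dark
solitons and the coefficients can be found from a static Toda chain. Chains of
this kind are a familiar approximation for soliton trains~\cite{go}. Here we
prove convergence to the chain for complex depths, which controls each
coefficient separately.

To set up the problem, let $R$ have a node at $x=\theta$, and put
$Y=R/R'(\theta)$, $\gamma=gR'(\theta)^2/2$, and $q=\epsilon V-\omega$. Then
\begin{equation}
 Y''=qY+2\gamma Y^3\,,\qquad Y(\theta)=0\,,\quad Y'(\theta)=1\,. \label{Y}
\end{equation}
The repulsive, linear, and attractive problems correspond to $\gamma>0$,
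$\gamma=0$, and $\gamma<0$. If $\theta_1$ is the next node, we define the
successor map (cf.~Ref.~\cite{jac})
\begin{equation}
 F(\theta,\gamma)=\bigl(\theta_1,\gamma Y'(\theta_1)^2\bigr)\,,\qquad
 \Phi=F^k-(L,0)\,.
\end{equation}
The map $F$ is $C^1$ on an open set and commutes with $\Phi$. It preserves
$d\theta\wedge d\gamma$, because $\gamma$ is proportional to the Hamiltonian on
the section $R=0$. The fixed points of $\Phi$ with $\gamma\neq0$ are the waves.

We will use the fact that waves form a compact set, modulo lattice
translations, when $\epsilon$ and $\omega$ range over a compact set. Let
$|q|\leq M$. If $\gamma\geq0$, then $2\gamma Y^2\leq M$, as one sees at a maximum
of $Y^2$. Thus $Y$ solves a linear equation with a bounded coefficient. It is
therefore bounded in $C^1$ and bounded away from zero at a small fixed distance
from $\theta$, which bounds $\gamma$. If $\gamma\to-\infty$, then
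$|\gamma|^{1/4}Y(\theta+|\gamma|^{-1/4}s)$ tends to a nonzero solution of
$\zeta''=-2\zeta^3$, so $Y$ has too many nodes. For bounded negative $\gamma$,
Gronwall's inequality bounds $Y'^2+Y^2+|\gamma|Y^4$. Finally, a limit of waves
is a wave because nodes are simple.

When $\epsilon=0$, we have $Y'^2=1-\omega Y^2+\gamma Y^4$. The solution
oscillates precisely when $\gamma=a(\omega-a)$ for some $a>\max(0,\omega/2)$,
and its nodes are then spaced by
\begin{equation}
 \sigma(\gamma)=2\int_0^{\pi/2}
 \frac{d\phi}{\sqrt{a(1+\sin^2\phi)-\omega\sin^2\phi}}\,.
\end{equation}
Both $\sigma$ and $\gamma$ have negative derivatives in $a$, and $\sigma$ ranges
over $(0,\infty)$. For each real $\omega$ there is thus exactly one $\gamma_0$
with $\sigma(\gamma_0)=\ell$, and the twist $b=k\sigma'(\gamma_0)$ is positive.
The torus $\gamma=\gamma_0$ is repulsive for $\omega>\omega_0:=(\pi/\ell)^2$ and
attractive for $\omega<\omega_0$.

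For small $\epsilon$, the implicit function theorem gives a unique
$\gamma=\Gamma(\theta)$ near $\gamma_0$ for which $Y(\theta+L)=0$. It is analytic
in $\epsilon$ and $\omega$, and the construction also applies to small complex
potentials. Define the $T$-periodic action
\begin{equation}
 A(\theta)=\Gamma\int_\theta^{\theta+L}\!(Y'^2+qY^2+\Gamma Y^4)\,dx
 =-\Gamma^2\int_\theta^{\theta+L}\!Y^4\,dx\,. \label{A}
\end{equation}
Equation (\ref{Y}) is the Euler-Lagrange equation of the first integral. When
one differentiates $A$, the terms containing the derivative of $\Gamma$ cancel,
leaving
\begin{equation}
 A'(\theta)=\Gamma\,[1-Y'(\theta+L)^2]\,,\qquad
 \partial_\epsilon A=\Gamma\int_\theta^{\theta+L}VY^2\,dx\,. \label{dA}
\end{equation}
Hence $\Phi(\theta,\Gamma)=(\theta,\Gamma-A')$. By compactness, every wave has
$\gamma$ near $\gamma_0$ when $\epsilon$ is small. For $\omega\neq\omega_0$, the
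nodes of waves are therefore exactly the critical points of $A$. Write
$A=\sum_dA_d(\theta)\epsilon^d$. Each $A_d(\theta)$ is real analytic in
$\omega\in\mathbb R$. The {\it order} of the resonance is the least $d$ for
which $A_d$ depends on $\theta$.

At arbitrary depth, we call the resonance {\it closed} if $F$ has a continuous,
$T$-periodic invariant graph $\gamma=\Gamma(\theta)$ made of fixed points of
$\Phi$. A subset of $\mathbb R$ is {\it discrete} if it has no finite
accumulation point. We prove the following for all coprime $n$ and $k$.

\medskip
\noindent{\bf (I)} {\it For every $V$, the order is at most $k$ for all $\omega$
outside a discrete set that is bounded above. In particular, there are only
finitely many exceptions in the repulsive range. Suppose that $V$ is a
trigonometric polynomial with harmonics $e^{ih\kappa x}$,
$h\in\mathcal H=-\mathcal H$. Let $d_0$ be the least number of elements of
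$\mathcal H$, with repetition allowed, whose sum is a nonzero multiple of $k$.
The order is always at least $d_0$. If the Fourier coefficients of $V$ avoid a
proper real-algebraic set, the order equals $d_0$ for all $\omega$ outside a
discrete set that is bounded above.}

\medskip
\noindent{\bf (II)} {\it Let $V=\cos\kappa x$. Then $A_d$ is constant for $d<k$,
and $A_k=\mathrm{const}+C(\omega)\cos k\kappa\theta$. For $k\geq2$ and
$\lambda=\sqrt{\omega/2}\to\infty$,
\begin{equation}
 C\sim\frac{2(-1)^n}{k-1}
 \left(\frac{\kappa}{4\sin(\pi n/k)}\right)^{k}
 \left(\frac{e^{2\lambda\ell}}{32\lambda^3}\right)^{k-1}. \label{Cinf}
\end{equation}
If $\omega\neq\omega_0$, $C\neq0$, and $\epsilon\neq0$ is small, there are
exactly two waves up to sign and lattice translation. One is a saddle and the
other a center. The limiting resonance Hamiltonian is a pendulum whose
separatrix has width
\begin{equation}
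 W=4\,|C\epsilon^k/b|^{1/2} \label{W}
\end{equation}
in $\gamma$. For $n=2$ and every odd $k\geq3$, the function $C$ changes sign in
the repulsive range, and the order at its zeros is at least $k+2$.}

\medskip
\noindent{\bf (III)} {\it For every $V$ and every $\omega$, the resonance is
closed for only finitely many real $\epsilon$, and its order is finite. For
every $V$ and every $\epsilon\neq0$, the values of $\omega$ at which it is
closed form a discrete set that is bounded above.}

\medskip
We begin with the lower bound, which is the usual selection rule. Let $d$ be
the order, $\Delta=\Phi-\mathrm{id}$, and $X=(\theta,\Gamma(\theta))$. Since $F$
commutes with $\Phi$,
\[
 \Delta(FX)=F(X+\Delta(X))-F(X)=-A'(\theta)\,(\sigma'(\gamma_0),1)+o(\epsilon^d)\,.
\]
On the other hand, writing $FX=(\theta_1,\Gamma(\theta_1)+J)$ gives
\[
 \Delta(FX)=(0,-A'(\theta_1))+J\,[(b,0)+o(1)]\,.
\]
The first components show that $J=O(\epsilon^d)$, and the second then give
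$A'(\theta_1)=A'(\theta)+o(\epsilon^d)$. Thus $A_d'$ has the periods $\ell$ and
$T$, and hence the period $T/k$. Now let
$V=\sum_{h\in\mathcal H}\hat V_he^{ih\kappa x}$. By translation, $A(\theta)$ is
an analytic function of the quantities $\epsilon\hat V_he^{ih\kappa\theta}$.
Every harmonic of $A_d$ is therefore a sum of $d$ elements of $\mathcal H$, so
$d\geq d_0$. For the sinusoid, $d_0=k$ and $A$ is even by reflection, which gives
the form of $A_k$ in (II). If $k\geq2$, no sum of $k+1$ terms $\pm1$ is a nonzero
multiple of $k$, so the order is at least $k+2$ wherever $C=0$.

The geometry of the band in (II) follows when $C\neq0$. We may take
$\epsilon>0$. In the coordinates $\theta$ and $J=\gamma-\Gamma(\theta)$, we have
$\Phi(\theta,0)=(\theta,-A')$. At $J=0$, the first column of $D\Phi$ is
$(1,-A'')$ and its upper right entry is $b+O(\epsilon)$. Because
$\det D\Phi=1$,
\begin{equation}
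 \mathrm{tr}\,D\Phi=2-[b+O(\epsilon)]A''(\theta)\,. \label{trace}
\end{equation}
In each cell, $A$ has exactly $k$ nondegenerate minima, which are centers, and
$k$ nondegenerate maxima, which are saddles. Each wave has $k$ nodes modulo $T$,
so there are exactly two waves. By (\ref{trace}), $\Phi$ changes $J$ by
$-A'+O(\epsilon^k|J|+\epsilon J^2)$. With $J=\epsilon^{k/2}y$, the field
$\epsilon^{-k/2}(\Phi-\mathrm{id})$ in the $(\theta,y)$-plane thus converges to
the Hamiltonian vector field of
\begin{equation}
 K=\tfrac12by^2+C\cos k\kappa\theta\,.
\end{equation}
Its separatrix gives (\ref{W}).

We now turn to the upper bound. Let $\omega=2\lambda^2$ be large, and put
$z=\sqrt\gamma\,Y$, so that $z''=qz+2z^3$. Near $x_j=\theta+j\ell$,
$0\leq j\leq k$, write $z=(-1)^j\lambda u(s)$ with $s=\lambda(x-x_j)$. Then
$u''=-2uP$, where $P=1-u^2-\lambda\hat\epsilon V$ and
$\hat\epsilon=\epsilon/(2\lambda^3)$. The Bogomolny
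combinations~\cite{bog} $p=P+u'$ and $v=P-u'$ satisfy
\begin{equation}
 u'=P-v\,,\qquad v'=2uv-\hat\epsilon V'\,,\qquad p'=-2up-\hat\epsilon V'\,.
 \label{pv}
\end{equation}
Here $V$ and $V'=dV/dx$ are evaluated at $x_j+s/\lambda$. Set
\begin{equation}
 S=\lambda\ell/2\,,\qquad \eta=e^{-2\lambda\ell}\,,\qquad
 \epsilon=32\lambda^3\eta\,t\,,
\end{equation}
so that $\hat\epsilon=16\eta t$ and $e^{2S}=\eta^{-1/2}$. We solve (\ref{pv}) on
the segment $|s|\leq S$ around each $x_j$, using only the inner halves for $j=0$
and $j=k$. The initial data are
\[
 u(0)=\tanh\alpha_j\,,\qquad v(0)=32\eta\beta_j\cosh^2\alpha_j\,,
\]
with $\alpha_0=\alpha_k=0$. The parameters are complex, with
$|\alpha_j|\leq1/2$, $|\beta_j|\leq2$, and $|t|\leq1$. The estimates that follow
refer to $\lambda\to\infty$ and are uniform in these parameters and in $\theta$.

Let $\chi=\cosh(s+\alpha_j)$, whose modulus is comparable to $e^{|s|}$, and let
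$r=u-\tanh(s+\alpha_j)$. Equations (\ref{pv}) become
\begin{align}
 (\chi^2r)'&=-\chi^2\,(r^2+16\lambda\eta tV+v)\,, \notag\\
 (\chi^{-2}v)'&=2r\chi^{-2}v-16\eta tV'\chi^{-2}\,, \label{weighted}\\
 (\chi^2p)'&=-2r\chi^2p-16\eta tV'\chi^2\,. \notag
\end{align}
As long as $|r|\leq\eta^{1/3}$, we have $\int|r|\,ds=o(1)$, and the second
equation gives
\begin{equation}
 v=32\eta\chi^2\Bigl[\beta_j-\frac t2\int_0^sV'\chi^{-2}\,ds+o(1)\Bigr]
 =O(\eta^{1/2})\,.
\end{equation}
Since $r(0)=0$, the first equation then gives $r=O(\eta^{1/2})$. This improves
the assumed bound, so the solution exists and obeys these estimates on the
whole segment. We also have $r'=O(\eta^{1/2})$. The third equation, with
$p(0)=2P(0)-v(0)$, gives $\chi^2p=2+o(1)$. Writing $V_j'=V'(x_j)$, we obtain
\begin{align}
 p(\pm S)&=8\eta^{1/2}e^{\mp2\alpha_j}\,[1+o(1)]\,, \notag\\
 v(\pm S)&=8\eta^{1/2}e^{\pm2\alpha_j}
 \Bigl[\beta_j-\frac t2V_j'(\pm1-\tanh\alpha_j)+o(1)\Bigr]. \label{ends}
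\end{align}

Adjacent segments join to a solution $z$ when $u$ and $u'$ both change sign
across the junction. This is equivalent to $v_j(S)=p_{j+1}(-S)$ and
$p_j(S)=v_{j+1}(-S)$. Indeed, these conditions make $u'$ opposite and $u^2$ equal
on the two sides, where $u$ is near $1$ and $-1$ respectively. Divided by
$8\eta^{1/2}$, they are $2k$ holomorphic equations for
$\alpha_1,\dots,\alpha_{k-1},\beta_0,\dots,\beta_k$. By (\ref{ends}), they
converge uniformly to a system equivalent to
\begin{equation}
 \beta_j-\frac t2V_j'(1-\tanh\alpha_j)=\rho_j
 =\beta_{j+1}+\frac t2V_{j+1}'(1+\tanh\alpha_{j+1}) \label{match}
\end{equation}
for $0\leq j<k$, where $\rho_j=e^{2(\alpha_{j+1}-\alpha_j)}$.

At $t=0$, system (\ref{match}) has the solution $\alpha_j=0$, $\beta_j=1$. This
solution is nondegenerate: in the linearized system, the variations of all the
$\rho_j$ and $\beta_j$ are equal, and those of the $\rho_j$ sum to zero. By
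Cauchy's estimates and the implicit function theorem, the exact system has a
holomorphic solution on a disk $|t|\leq t_0$ that does not depend on $\lambda$.
It converges uniformly to the solution of (\ref{match}). At $t=0$ it is real, by
local uniqueness, and has one node per segment. It is therefore the
unperturbed wave, and the solution we have built is $\sqrt\Gamma\,Y$ for small
$t$. Eliminating $\beta_j$ from (\ref{match}) gives the equilibrium equations of
a forced Toda chain,
\begin{equation}
 \rho_j-\rho_{j-1}=-tV_j'\quad(0<j<k)\,,\qquad \prod_{j=0}^{k-1}\rho_j=1\,.
 \label{toda}
\end{equation}

To extract the coefficients $A_d$, we use (\ref{dA}). The lattice has zero mean,
$1-u^2=\chi^{-2}+O(\eta^{1/2})$, and the two half segments combine by
periodicity. With sums taken over $0\leq j<k$, it follows that
\begin{equation}
 \partial_\epsilon A=-\lambda\sum_j\int_{\mathbb R}
 V(x_j+s/\lambda)\,\mathrm{sech}^2(s+\alpha_j)\,ds+o(1)\,. \label{conv}
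\end{equation}
At $t=0$ all $\alpha_j$ vanish, so
\begin{equation}
 A_1/\lambda\to-2\sum_jV(x_j)\,. \label{first}
\end{equation}
This proves (I) for large $\omega$ when $k=1$ or $d_0=1$. Let $k\geq2$. Subtract
from (\ref{conv}) its value at $t=0$ and integrate by parts. Since
$\int[\tanh(s+\alpha)-\tanh s]\,ds=2\alpha$, we find
\begin{equation}
 \sum_{d\geq2}d\,A_d\,(32\lambda^3\eta)^{d-1}t^{d-1}\;\to\;
 H(t):=2\sum_j\alpha_jV_j'\,, \label{limit}
\end{equation}
where the $\alpha_j$ now solve (\ref{toda}). The convergence is uniform on a
complex disk, so it holds coefficient by coefficient.

The chain can be solved explicitly. Define $B_0,\dots,B_{k-1}$ by
$B_j-B_{j-1}=V_j'$ and $\sum_jB_j=0$, and let $Q_d(\theta)=\sum_jB_j^d$. Then
$\rho_j=c-tB_j$, where $c(0)=1$. Summation by parts gives
$H=-\sum_jB_j\log\rho_j$. Expanding this logarithm and that of the product in
(\ref{toda}), we obtain
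\begin{equation}
 H=\sum_{d\geq2}\frac{Q_d}{d-1}\Bigl(\frac tc\Bigr)^{d-1},\qquad
 k\log c=\sum_{d\geq2}\frac{Q_d}{d}\Bigl(\frac tc\Bigr)^{d}.
\end{equation}
The coefficient of $t^{d-1}$ in $H$ is thus $Q_d/(d-1)$ plus a polynomial in
the earlier power sums.

The functions $Q_2,\dots,Q_k$ cannot all be independent of $\theta$. If they
were, Newton's identities would make every $B_j(\theta)$ a root of one fixed
polynomial. By continuity, $V'(\theta+\ell)=B_1-B_0$ would be constant, which is
impossible. Let $d\leq k$ be the first index for which $Q_d$ is nonconstant. By
(\ref{limit}),
\begin{equation}
 (32\lambda^3\eta)^{d-1}\,[A_d(\theta)-A_d(\theta')]\to
 \frac{Q_d(\theta)-Q_d(\theta')}{d(d-1)}\,. \label{key}
\end{equation}
Choose $\theta$ and $\theta'$ so that the limit is nonzero. Then
$A_d(\theta)-A_d(\theta')$ is an analytic function of $\omega\in\mathbb R$ that
does not vanish for large $\omega$. Its zeros are discrete and bounded above.
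The same reasoning applies to (\ref{first}), and this proves the first claim
of (I).

For a trigonometric polynomial with $d_0\geq2$, we have $B_j=B(x_j+\ell/2)$,
where
\begin{equation}
 B(x)=\sum_{h\in\mathcal H}\frac{h\kappa\hat V_h}{2\sin(\pi hn/k)}\,
 e^{ih\kappa x}\,.
\end{equation}
Hence $Q_d/k$ is the part of $B^d$ whose harmonics are divisible by $k$,
evaluated at $\theta+\ell/2$. It is constant for $d<d_0$. For $d=d_0$, the
coefficient of some nonzero multiple of $k$ is a nonempty sum of monomials in
the Fourier coefficients of $B$. It is positive when these all equal $1$, so it
vanishes only on a proper real-algebraic set. This completes (I). For example,
a generic superlattice with harmonics up to $N$ has order $\lceil k/N\rceil$.
For $V=\cos\kappa x$,
\begin{equation}
 Q_k=\mathrm{const}+2k(-1)^n
 \left(\frac{\kappa}{4\sin(\pi n/k)}\right)^k\cos k\kappa\theta\,,
\end{equation}
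and (\ref{key}) gives (\ref{Cinf}).

We next show that exceptional chemical potentials exist. Let $n=2$, and let
$k\geq3$ be odd. By (\ref{Cinf}), $C>0$ for large $\omega$. We claim that $C<0$
just above $\omega_0$. Rescale $x$ so that $\ell=\pi$, $\kappa=4/k$, and
$\omega=1+\delta$. As with the semistandard map~\cite{gp}, the top harmonic is
determined by the one-sided potential $w=\frac\epsilon2e^{i\kappa x}$. For this
potential, the coefficient of $\epsilon^k$ in $A$ is $\frac12Ce^{4i\theta}$. At
$\delta=0$, the linear equation $f''=(w-1)f$ has the solutions
\begin{equation}
 f_\pm=e^{\pm ix}\varphi_\pm(w)\,,\qquad
 \varphi_\pm={}_0F_1(;1\pm\nu;-w/\kappa^2)\,,\qquad \nu=k/2\,.
\end{equation}
Both change sign under $x\mapsto x+L$. Thus $\Gamma=0$ at $\delta=0$, and $Y$ is
a multiple $Y_0$ of $f_-(\theta)f_+(x)-f_+(\theta)f_-(x)$.

Let $\langle\cdot\rangle$ denote the mean over $[\theta,\theta+L]$. Multiplying
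(\ref{Y}) by $Y_0$ and integrating gives
$2\Gamma\langle Y_0^4\rangle=\delta\langle Y_0^2\rangle+O(\delta^2)$. The product
$f_+^mf_-^{m'}$ contains only the wave numbers $m-m'+4j/k$ with $j\geq0$. Since
$k$ is odd, the only nonzero means of degree two or four are
$\langle f_+f_-\rangle=\langle f_+^2f_-^2\rangle=1$ and
$\langle f_-^4\rangle=D(\epsilon/2)^k$, where $D$ is the coefficient of $w^k$ in
$\varphi_-^4$. From (\ref{A}),
\begin{equation}
 A=-\frac{L\delta^2}{6+D(\epsilon/2)^kf_+(\theta)^2/f_-(\theta)^2}+O(\delta^3)\,,
 \qquad C=\frac{LD}{18\cdot2^k}\,\delta^2+O(\delta^3)\,.
\end{equation}

It remains to find the sign of $D$. With $w=\kappa^2\xi^2/4$, the function
$\varphi_-$ is a real multiple of $\xi^\nu J_{-\nu}(\xi)$. Hence $D$ is a positive
multiple of the constant term in the Laurent series of $J_{-\nu}^4$. For
half-integer $\nu$, the sum $J_\nu^2+J_{-\nu}^2$ is a polynomial in $1/\xi$
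without constant term~\cite{watson}. Its square has no constant term, and
neither does $J_\nu^4$. The product $J_\nu J_{-\nu}$ is regular at $\xi=0$, with
value $\pm1/(\pi\nu)$. The constant term of $J_{-\nu}^4$ is therefore
$-2/(\pi\nu)^2$. Thus $D<0$, which completes (II).

This sign change alters the band structure. For small $\epsilon>0$, equation
(\ref{trace}) shows that the $4\!:\!k$ wave with a node at a lattice maximum is
a center where $C<0$ and a saddle where $C>0$. Between two such values of
$\omega$, the difference $A(0)-A(T/2)=2C\epsilon^k+O(\epsilon^{k+1})$ vanishes.
There $A$ takes the same value at all $2k$ nodes, modulo $T$, of the two
symmetric waves. Rolle's theorem supplies $2k$ further critical points, so the
band then holds at least four waves.

We now prove (III). For analytic families of twist maps, Arnaud, Massetti, and
Sorrentino~\cite{ams} and Fierobe and Sorrentino~\cite{fs} showed that a
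periodic torus exists either for all parameter values or for isolated ones.
Ref.~\cite{ams} deduces finiteness by excluding large parameters. We follow that
strategy. Their theorems do not apply directly, because $F$ need not be
analytic in $\theta$ and we assume no global twist condition.

Suppose that the resonance is closed, with graph $\Gamma$. If
$\Gamma(\theta)=0$, differentiation of (\ref{Y}) gives
\begin{equation}
 Y'(\theta+L)\,\partial_\gamma Y(\theta+L)=-2\int_\theta^{\theta+L}Y^4\,dx\neq0\,.
 \label{lin}
\end{equation}
Then $\Gamma$ is $C^1$ nearby, $A'=0$ there by (\ref{dA}), and $\Gamma=0$ there by
(\ref{A}). Hence $\Gamma$ vanishes either nowhere or everywhere. In the latter
case, every nonzero solution of the linear equation is an eigenvector of
translation by $L$, so this translation is $\pm\mathrm{id}$. In both cases, each
point of the graph is a wave of (\ref{Y}).

Each of these waves has a {\it sliding mode}. By this we mean a solution of
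\begin{equation}
 \phi''=(q+6\gamma Y^2)\phi \label{var}
\end{equation}
with $\phi(x+L)=(-1)^k\phi(x)$ and exactly $k$ zeros in $[0,L)$. If
$\Gamma\equiv0$, take $\phi=Y$. Otherwise, the functions
$z_\theta=|\Gamma(\theta)|^{1/2}Y$ all solve one equation $z''=qz\pm2z^3$, and
$z_{\theta_1}=-z_\theta$. For $\theta<\theta'\leq\theta_1$, the difference
$z_{\theta'}-z_\theta$ is a nonzero solution of a linear equation, so its zeros
are simple. Their number per length $L$ is thus independent of $\theta'$, and it
equals $k$ at $\theta'=\theta_1$. Normalizing the difference and letting
$\theta'\downarrow\theta$ along a subsequence produces $\phi$. By the same
normalization, a limit of waves with sliding modes has a sliding mode.

We claim that a wave with a sliding mode satisfies
\begin{equation}
 \partial_\gamma Y(\theta+L)\neq0\,. \label{nondeg}
\end{equation}
For $\gamma=0$ this is (\ref{lin}). Let $\gamma\neq0$, and denote the nodes of
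$Y$ by $\theta_j$. Sturm comparison of (\ref{Y}) and (\ref{var}), together with
the equal numbers of zeros, shows that the zeros of $Y$ and $\phi$ strictly
interlace. The function $y=Y+2\gamma\,\partial_\gamma Y$ solves (\ref{var}) with
$y(\theta)=0$ and $y'(\theta)=1$. Choose the sign of $\phi$ so that $U=y/\phi$
increases between its poles. There is one pole in each interval
$(\theta_j,\theta_{j+1})$. Now compare $Y$ with the solution
$y-U(\theta_j)\phi$, which vanishes at $\theta_j$. If $\gamma>0$, this solution
has no zero in $(\theta_j,\theta_{j+1}]$, so $U(\theta_{j+1})<U(\theta_j)$. If
$\gamma<0$, it has a zero in $(\theta_j,\theta_{j+1})$, so
$U(\theta_{j+1})>U(\theta_j)$. In either case $U(\theta+L)\neq0$, which is
(\ref{nondeg}).

Let $\tau$ stand for either $\epsilon$ or $\omega$, the other being fixed.
Suppose that the resonance is closed at distinct values $\tau_i\to\tau_*$, with
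graphs $\Gamma_i$. These are uniformly bounded, by compactness. If they were not
equicontinuous, the intermediate value theorem would give a vertical segment of
limit points. These points would be waves with sliding modes and a common node,
contradicting (\ref{nondeg}). A subsequence of the $\Gamma_i$ therefore converges
uniformly to an invariant graph on which (\ref{nondeg}) holds.

Near this graph, and for $\tau$ near $\tau_*$, the equation $Y(\theta+L)=0$ has
a unique solution $\Gamma(\theta,\tau)$, which is analytic in $\tau$. The
function $\Gamma[1-Y'(\theta+L)^2]$ vanishes at infinitely many $\tau_i$ and
hence identically. The new graphs thus consist of fixed points of $\Phi$. They
are invariant by local uniqueness, since $F$ maps fixed points to fixed points.
The resonance is therefore closed for all $\tau$ near $\tau_*$. The accumulation
points of the values at which it is closed form a set that is both open and
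closed. Consequently, these values are either discrete or all of $\mathbb R$.

To exclude large $|\epsilon|$ at fixed $\omega$, it suffices to consider
$\epsilon\to+\infty$, since $V$ may be replaced by $-V$. Choose $x_\pm$ with
$\pm V(x_\pm)>0$. A wave with $\gamma\leq0$ would have too many nodes near
$x_-$, so $\Gamma>0$. There is also a constant $c_1>0$ such that every wave
satisfies
\begin{equation}
 \epsilon z(x_-)^2+z'(x_-)^2\geq c_1\epsilon^2 \label{ellipse}
\end{equation}
for large $\epsilon$. To see this, note that
$\zeta(s)=\epsilon^{-1/2}z(x_-+\epsilon^{-1/2}s)$ solves
$\zeta''=(V-\omega/\epsilon+2\zeta^2)\zeta$. If its initial data tended to zero,
the coefficient would tend to $V(x_-)<0$ on compact sets, again producing too
many nodes.

On the graph, $\theta\mapsto\theta_1$ is an increasing homeomorphism, because
its $k$th iterate is a translation. Let $\theta$ run from a given value to its
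second iterate. For each $x$, the point $(z_\theta(x),z_\theta'(x))$ traces a
Jordan curve, with a $C^1$ parametrization by (\ref{nondeg}). The enclosed area
$|\oint z'\,dz|$ does not depend on $x$. The curve is symmetric about the origin
and so surrounds it. By (\ref{ellipse}), the area is at least
$\pi c_1\epsilon^{3/2}$. However, $q\geq0$ on a fixed interval $|x-x_+|\leq a$.
There the function $Z=2a/[a^2-(x-x_+)^2]$ satisfies $Z''\leq2Z^3$, and the
maximum principle gives $|z|\leq Z$. Since $|z|$ is convex on this interval,
$z'(x_+)$ is bounded as well. The area is therefore bounded independently of
$\epsilon$, a contradiction.

The resonance is thus closed at only finitely many depths. If its order were
infinite, the graph $\Gamma$ in (\ref{A}) would consist of fixed points, and be
invariant, for all small $\epsilon$. The order is therefore finite.

To exclude large $\omega=2\lambda^2$ at fixed $\epsilon\neq0$, we show that a
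wave cannot have a node on a given slope of the lattice. Pinning of this kind
is well known for Allen-Cahn layers~\cite{nak}. Choose $\theta$ and an interval
$I$ centered there, shorter than $T$, on which $\epsilon V'\geq c_2>0$. If the
resonance is closed, some wave has a node at $\theta$, and $\gamma>0$ as before.
Put $z=\lambda u$ and $s=\lambda(x-\theta)$, and use (\ref{pv}), now with
$\hat\epsilon=O(\lambda^{-3})$. The maximum principle bounds $u$, and hence $u''$,
$u'$, $p$, and $v$ are bounded too.

Consider a nodal interval on which $u>0$; the other sign is symmetric. There $p$
is positive at the left end and $v$ at the right end. Integrating (\ref{pv})
inward from these ends gives
\begin{equation}
 P-|u'|=\min(p,v)\geq-O(\lambda^{-2})\,. \label{lower}
\end{equation}
Wherever $0<u<1/2$, we have $u''\leq-u$. Each such interval has length at most
$\pi$ and, by concavity, ends at a node. Since $I$ contains at most $k$ nodes,
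its image contains points $s_-<0<s_+$ whose distance from all nodes is at least
a fixed multiple of $\lambda$. Around them, $|u|\geq1/2$ over a length of order
$\lambda$. Integrating the equations for $p$ and $v$ in the directions in which
they are damped gives $p,v=O(\lambda^{-3})$ at $s_\pm$. Finally,
$(pv)'=-\lambda^{-3}\epsilon V'P$, so (\ref{lower}) yields
\[
 O(\lambda^{-3})=\int_{s_-}^{s_+}\epsilon V'P\,ds
 \geq c_2\int_{s_-}^{s_+}|u'|\,ds-O(\lambda^{-1})\geq c_2-O(\lambda^{-1})\,.
\]
This is impossible for large $\lambda$, and (III) is proved.

Our results concern real waves with nodes. The words saddle and center refer to
the spatial dynamics and make no claim about stability in time. We have not
located the exceptional chemical potentials, nor decided whether a resonance
with $\Gamma\neq0$ is ever closed at a nonzero depth.

To summarize, every nonconstant lattice opens the $2n\!:\!k$ resonance by order
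$k$, apart from a discrete set of chemical potentials. For all $\omega$ outside
one countable set, every $2n\!:\!k$ band of a sinusoidal lattice has width of
exact order $|\epsilon|^{k/2}$ as $\epsilon\to0$. The square-root law of
Ref.~\cite{pc} is the case $k=1$. The $4\!:\!k$ bands show that the exceptional
set cannot be removed. Finally, for any lattice and any $\omega$, all the
resonances are open simultaneously at all but countably many depths.

\end{document}
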